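\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}

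\begin{document}

\title[Reducibility of double Lambert series]
{A reducibility criterion for double Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui and Tang proved a conjecture of Andrews, Dixit, Schultz and Yee by writing a double
Lambert series as an infinite product times a single Lambert series. We determine all
double Lambert series with quasi-polynomial coefficients that can be evaluated through
single ones. Such a series is a polynomial of degree at most two in single Lambert series
if an explicit divisor sum is symmetric. Otherwise it is transcendental over the field
that they generate together with $q$. As applications, we classify the reducible members
of two families containing the series of Andrews, Dixit, Schultz and Yee.
\end{abstract}

\maketitle

\section{Introduction}

Series of the shape $\sum_{n\geq1}a_nq^n/(1-q^n)$ carry the name of J. H. Lambert, who
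noticed that the choice $a_n=1$ generates the divisor function. Their two-fold analogues,
the double Lambert series, were recently studied by Amdeberhan, Andrews and Ballantine
\cite{AAB}. A recurring feature of the subject is that certain double series collapse to
single ones.

A prominent example comes from partition theory. Andrews, Dixit, Schultz and Yee
\cite{ADSY} attached an overpartition function $\overline p_\omega(n)$ to the mock theta
function $\omega(q)$, and showed that $4$ divides $\overline p_\omega(4n+3)$ and
$\overline p_\omega(8n+6)$. With a second proof in mind, they conjectured
\cite[Problem~2]{ADSY} that
\begin{align*}
Y(q):=\sum_{m,n\geq1}\frac{(-1)^mq^{2mn+m}}{(1-q^{2m-1})(1+q^n)}
\end{align*}
is odd in $q$. This was settled independently by Fang \cite{Fang} and by Cui and Tang
\cite{CT}. The main theorem of the latter paper is the following evaluation, in which
$(a;q)_\infty=\prod_{j\geq0}(1-aq^j)$.

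\begin{theorem}[{\cite[Theorem~1.2]{CT}}]\label{THM-CT}
For $|q|<1$,
\begin{align}
Y(q)=-q\,\frac{(q^4;q^4)_\infty^4}{(q^2;q^2)_\infty^2}\sum_{k\geq1}
\frac{q^{2k}}{1+q^{2k}}.\label{CT-iden}
\end{align}
\end{theorem}

Chen and Xu \cite{CX} then placed \eqref{CT-iden} in a two-parameter family. In terms of
\begin{align*}
Y(x,y,z,w):=\sum_{m,n\geq1}\frac{x^nz^mq^{2mn+m}}{(1-yq^{2m-1})(1-wq^n)},
\end{align*}
so that $Y(q)=Y(1,1,-1,-1)$, they expressed $Y(x,1,z,z)$ through products of single
series. They also found a group of $24$ transformations of a general four-parameter
double series. Further reductions appear in \cite{CKS,CX2}. These results give sufficient
conditions for a reduction, and leave open which series admit one.

Our first goal is to answer this question. Put $e(t)=e^{2\pi it}$ and $q^r=e(r\tau)$,
with $\tau$ in the upper half-plane $\HH$. Call a function $\Q^n\to\CC$ \emph{periodic}
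if, for some $N$, it vanishes outside $N^{-1}\Z^n$ and is invariant under $N\Z^n$. A
\emph{quasi-polynomial} is a finite sum of products of a periodic function and a
polynomial. For quasi-polynomials $G$ on $\Q^2$ and $F$ on $\Q^4$, define
\begin{align*}
L(G):=\sum_{a,b>0}G(a,b)q^{ab},\qquad
D(F):=\sum_{a,b,c,d>0}F(a,b,c,d)q^{ab+bc+cd}.
\end{align*}
The series $D(F)$ include all sums $\sum_{m,n\geq1}\chi(m,n)q^{kmn}A_1(q^m)A_2(q^n)$,
where $\chi$ is a quasi-polynomial, $k>0$ is rational, and $A_1,A_2$ are rational
functions that vanish at $0$, are finite at $\infty$ and have poles only at roots of
unity. If $x,y,z,w$ are roots of unity, then expanding the denominators gives
\begin{align}
Y(x,y,z,w)=q^{1/2}D(F),\qquad F=y^{a-1/2}z^{(b+1)/2}x^cw^{d-1},\label{Y-as-D}
\end{align}
with $F$ supported on $(\frac12+\Z)\times(1+2\Z)\times\Z^2$.

Let $\cL$ be the span of $1$ and all $L(G)$, let $\cR$ be the span of all products of two
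elements of $\cL$, and let $\cK$ be the field generated by $\cL$ and the rational powers
of $q$. For positive rationals $m$ and $n$, consider the finite sum over points of $\Q^4$
\begin{align*}
s_F(m,n):=\Bigg(\sum_{\substack{(a+c)b=m\\cd=n}}+\sum_{\substack{c(b+d)=m\\ab=n}}
+\sum_{\substack{-ad=m\\(a+c)(b+d)=n}}\Bigg)F(a,b,c,d),
\end{align*}
in which the variables may have either sign.

\begin{theorem}\label{THM-main}
For every quasi-polynomial $F$ on $\Q^4$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $D(F)\in\cR$.
\item $D(F)$ is algebraic over $\cK$.
\item $s_F(m,n)=s_F(n,m)$ for all positive rationals $m$ and $n$.
\end{enumerate}
\end{theorem}

Since $D$ is linear, the theorem applies equally to linear combinations of double Lambert
series. The field $\cK$ contains all modular forms of integral weight at least two on
congruence subgroups \cite{RX}. Hence, when (iii) fails, allowing eta quotients in an
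evaluation does not help. For $Y(q)$ the function $F$ in \eqref{Y-as-D} is odd, so $s_F$
vanishes identically.

Our second goal is to find exactly how far Theorem \ref{THM-CT} extends in two natural
directions. First we vary the four parameters.

\begin{theorem}\label{THM-param}
Let $x,y,z,w$ be roots of unity. Then $q^{-1/2}Y(x,y,z,w)\in\cR$ if
\begin{enumerate}[\upshape(a)]
\item $y=1$ and $w=z$, or
\item $w=1$ and $y=x^2$, or
\item $x,y,z,w\in\{1,-1\}$ and $yz=-1$.
\end{enumerate}
In every other case $Y(x,y,z,w)$ is transcendental over $\cK$. In case {\upshape(b)},
\begin{align}
Y(x,x^2,z,1)&=\sum_{m\geq1}\frac{z^mq^m}{1-x^2q^{2m-1}}
\Bigg(m-\frac1{1-xq^{2m-1}}+\sum_{n\geq1}\frac{xq^n}{1-xq^n}\Bigg)\nonumber\\
&\quad-\sum_{m\geq1}\frac{z^mq^m}{1-xq^{2m-1}}\sum_{n\geq1}\frac{z^nq^n}{1-xq^{2n}}.
\label{family-b}
\end{align}
\end{theorem}

Case (a) is the family of Chen and Xu. Next we replace the sign $(-1)^m$ by an arbitrary
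quasi-polynomial.

\begin{theorem}\label{THM-weight}
Let $\chi$ be a quasi-polynomial on $\Z$, and put
\begin{align*}
Y_\chi:=\sum_{m,n\geq1}\frac{\chi(m)q^{2mn+m}}{(1-q^{2m-1})(1+q^n)}.
\end{align*}
If $\chi(1-m)=-\chi(m)$ for all $m$, then
\begin{align}
Y_\chi=\sum_{m\geq1}\frac{\chi(m)q^m}{1-q^{2m-1}}\sum_{n\geq1}\frac{q^n}{1+q^n}
+\sum_{m,n\geq1}\frac{\chi(m-n)q^{m+n}}{(1-q^{2m-1})(1-q^{2n})}.\label{chi-iden}
\end{align}
For every other $\chi$, the series $Y_\chi$ is transcendental over $\cK$.
\end{theorem}

The last sum in \eqref{chi-iden} splits into finitely many products of single series,
because $\chi(m-n)$ does. The case $\chi(m)=(-1)^m$ gives \eqref{CT-iden}.

Our method is to study $D(F)$ under $\tau\mapsto-1/\tau$, and it draws on several earlier
ideas. For single series, the continuation of the resulting error term to a cut plane is
due to Lewis and Zagier \cite{LZ}; see also Bettin and Conrey \cite{BC}. Our double
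integral is a variant of those of Kato and Takeyama \cite{KT} and of Goncharov
\cite{Gon2}, who also expands such integrals in $q$-series. The three terms of $s_F$ are
modelled on Goncharov's dihedral cobracket \cite{Gon1}. The case of odd $F$ is a parity
theorem, versions of which are in \cite{Kato} and \cite[Sect.~3.4]{CX}. For the related
problem of recognizing modular forms among multiple Eisenstein series, see Yu \cite{Yu}.

Sect.~\ref{sect:main} contains six lemmas followed by the proof of Theorem
\ref{THM-main}. Theorems \ref{THM-param} and \ref{THM-weight} are deduced in
Sects.~\ref{sect:param} and \ref{sect:weight}.

\section{Proof of Theorem \ref{THM-main}}\label{sect:main}

In this section $\tau$ may lie in either half-plane, $\eta$ is the sign of $\im\tau$, and
$\theta=(2\pi i)^{-1}d/d\tau$. We write $Q=ab$ on $\R^2$ and $Q=ab+bc+cd$ on $\R^4$. In
both cases $B(\bx,\by)=Q(\bx+\by)-Q(\bx)-Q(\by)$ and $f^-(\bx)=f(-\bx)$. Note that
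$\theta L(G)=L(QG)$ and $\theta D(F)=D(QF)$, so $\theta\cR\subseteq\cR$.

Each of the unimodular changes of coordinates
\begin{align*}
\pi_1=(a+c,b;\,c,d),\qquad\pi_2=(c,b+d;\,a,b),\qquad\pi_3=(-a,d;\,a+c,b+d)
\end{align*}
identifies $(\R^4,Q)$ with the orthogonal sum of two copies of $(\R^2,Q)$. Let
$\mathcal Q$ be the space of quasi-polynomials on $\Q^2$. Then $F_i=F\circ\pi_i^{-1}$
lies in $\mathcal Q\otimes\mathcal Q$. With $t$ denoting the exchange of the two factors,
we write
\begin{align*}
\partial F:=\sum_{i=1}^3(F_i-F_i^t)=\sum_jG_j\otimes G_j'.
\end{align*}
Our auxiliary series are
\begin{align*}
\lambda(G;\tau)&:=\eta\Bigg(\sum_{\eta ab>0}G(a,b)e(ab\tau)-\frac12G(0,0)\Bigg),\\
\sigma_F(\tau,\zeta)&:=\sum_j\lambda(G_j;\tau)\lambda(G_j';\zeta).
\end{align*}
The function $\sigma_F$ is antisymmetric. For $\tau,\zeta\in\HH$ and $m,n>0$, its
coefficient of $e(m\tau+n\zeta)$ is $s_F(m,n)-s_F(n,m)$.

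The first lemma disposes of the odd part of $F$.

\begin{lemma}\label{L-odd}
For every $F$ we have $D(F)-D(F^-)\in\cR$.
\end{lemma}

\begin{proof}
In the $(a,c)$-plane put $U_0=\{a,c>0\}$, $U_1=\{a<0<a+c\}$, $U_2=\{a+c<0<c\}$ and
$U_3=\{a,c<0\}$. Let $V_0,\dots,V_3$ be the same sectors in the $(b,d)$-plane, and let
$[i,j]$ be the sum of $Fq^Q$ over $U_i\times V_j$. Consider the sequence
\begin{align}
[0,0],\ [1,0],\ [1,1],\ [2,1],\ [2,2],\ [3,2],\ [3,3].\label{chain}
\end{align}
Two consecutive cones, together with their common wall, form an orthant in the
coordinates $\pi_1,\pi_3,\pi_2,\pi_1,\pi_3,\pi_2$, respectively. Both summands of $Q$ are
positive on this orthant, so the sum over it lies in $\cR$. Each wall has coordinates
$u_1,u_2,u_3>0$ in which $Q=u_1(u_2+u_3)$. The sum over a wall lies in $\cL$, because
summing a quasi-polynomial over $u_2+u_3=u$ gives a quasi-polynomial in $(u_1,u)$. Thus
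any two consecutive terms of \eqref{chain} add up to an element of $\cR$. The first term
is $D(F)$ and the seventh is $D(F^-)$.
\end{proof}

Let $\R_\pm=\{t\in\R:\pm t>0\}$ and $\CC_\pm=(\CC\setminus\R)\cup\R_\pm$. A function on
$\CC\setminus\R$ is \emph{moderate} if it is $O\big((1+|\tau|^2)^C|\im\tau|^{-C}\big)$
for some $C>0$. Let $\cO_\pm$ be the ring of moderate functions that extend
holomorphically to $\CC_\pm$. These two rings are stable under $\theta$ and are exchanged
by $\tau\mapsto-1/\tau$.

\begin{lemma}\label{L-analytic}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item A family of holomorphic functions on a disc that is uniformly $O(|\im\tau|^{-C})$
is locally bounded.
\item The elements of $\cO_\pm$ have polynomial growth in $\pm\re\tau\geq1$, and
$\cO_+\cap\cO_-=\CC[\tau,\tau^{-1}]$.
\item Fix a sign. Let $\psi_1,\dots,\psi_n$ be holomorphic on $\CC_\pm$, with polynomial
growth in $\pm\re\tau\geq1$. Let $h_1,\dots,h_n$ be linearly independent functions on
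$\HH$ with a common period $N>0$. If $\sum\psi_jh_j=0$ on $\HH$, then every $\psi_j$ is
zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Jensen's formula, the mean of $\log|\im\tau|$ over a circle of radius $r$ is at least
$\log(r/2)$. If $h$ is holomorphic on the closed disc and $|h|\leq A|\im\tau|^{-C}$ on
the circle, the subharmonicity of $\log|h|$ therefore gives $|h|\leq A(2/r)^C$ at the
centre. This proves (a). Taking centre $\tau$ and $r=|\tau|/2$ shows that an element of
$\cO_\pm$ is $O((|\tau|+|\tau|^{-1})^C)$ for $\pm\re\tau\geq0$, which proves (b).

For (c), fix $\tau_0\in\HH$. The function $\psi=\sum h_j(\tau_0)\psi_j$ vanishes on
$\tau_0+N\Z$. For a large integer $C$, the function $\tau^{-C}\psi$ is bounded in
$\pm\re\tau\geq1$, and its zeros violate the Blaschke condition. Hence $\psi=0$. As
$\tau_0$ is arbitrary, every $\psi_j$ vanishes.
\end{proof}

We turn to the transformation law, starting with summands that avoid all walls. For
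$n\in\{2,4\}$ and $\br,\bp\in\R^n$, let $\mu_{\br,\bp}(\bx)=e(B(\bp,\bx-\br/2))$ on
$\br+\Z^n$, and let it vanish elsewhere. We identify such a function $f$ with the
distribution $\sum f(\bx)\delta_{\bx}$, and denote by $\hat f$ its Fourier transform with
kernel $e(B(\bx,\by))$. Poisson summation and a direct calculation give
\begin{align}
\hat\mu_{\br,\bp}=\mu_{-\bp,\br},\qquad e(Q)\mu_{\br,\bp}=\mu_{\br,\br+\bp}.\label{Weil}
\end{align}
Call $\mu_{\br,\bp}$ \emph{generic} if none of the linear forms
\begin{align}
a,\ b\quad(n=2),\qquad a,\ b,\ c,\ d,\ a+c,\ b+d\quad(n=4)\label{forms}
\end{align}
takes an integer value at $\br$ or at $\bp$. In the coordinates $\pi_i$, a generic $f$ on
$\R^4$ factors as $g_i\otimes g_i'$ with $g_i,g_i'$ generic, and
$\hat f=\hat g_i\otimes\hat g_i'$.

For generic $g$ on $\R^2$ and $f$ on $\R^4$, put
\begin{align*}
\ell(g)=\eta\sum_{a,\,\eta b>0}g(\bx)e(\tau Q(\bx)),\qquad
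\Delta(f)=\sum_{a,\,c,\,\eta b,\,\eta d>0}f(\bx)e(\tau Q(\bx)).
\end{align*}
Then $\lambda(g)=\ell(g)+\ell(g^-)$, and we set $\kappa(g)=\ell(g)-\ell(g^-)$. With
$\ell_i=\ell(g_i)$ and $\ell_i'=\ell(g_i')$, let
\begin{align*}
\Omega_0(f)=2\Delta(f)-\ell_1\ell_1'-\ell_2\ell_2'+\ell_3\ell_3',\qquad
\Omega(f)=2\Omega_0(f)+2\Omega_0(f^-).
\end{align*}
For any of these series $\Theta$, write
$\tilde\Theta(f;\tau)=\tau^{-n/2}\Theta(\hat f;-1/\tau)$. Finally, put
\begin{align}
M(f)=\sum_{i=1}^3\big(\tilde\lambda(g_i)\lambda(g_i')-\lambda(g_i)\tilde\lambda(g_i')
\big).\label{M-generic}
\end{align}

\begin{lemma}\label{L-generic}
For generic $g$ and $f$ we have $\kappa(g)=\tilde\kappa(g)$. Moreover, the functions
$\lambda(g)\mp\tilde\lambda(g)$ and $\Omega(f)-\tilde\Omega(f)\mp M(f)$ extend
holomorphically to $\CC_\pm$.
\end{lemma}

\begin{proof}
Both $g$ and $f$ are products of functions of one variable. Each factor $\alpha(a)$ is a
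multiple of $e(pa)$ on a set $r+\Z$, with $r,p\notin\Z$. Let $\hat\alpha$ be its Fourier
transform with kernel $e(ab)$. The geometric series
\begin{align*}
\sum_{a>0}\alpha(a)e(at)\quad(\im t>0),\qquad-\sum_{a<0}\alpha(a)e(at)\quad(\im t<0)
\end{align*}
define one meromorphic function $R_\alpha(t)$. Put $R^*_\alpha(t)=-R_{\hat\alpha}(-t)$.
The poles of these two functions are real and simple, with
$-2\pi i\Res_tR_\alpha=\hat\alpha(t)$ and $-2\pi i\Res_tR^*_\alpha=\alpha(t)$. At a fixed
distance from the poles, both are bounded and decay exponentially in $|\im t|$. For
$g=\alpha\otimes\beta$ we have
\begin{align}
\ell(g)=\sum_{a>0}\alpha(a)R_\beta(a\tau),\qquad
\tilde\ell(g)=-\frac1\tau\sum_{m>0}\hat\beta(m)R_\alpha^*(m/\tau).\label{ell-R}
\end{align}

For $\tau\in\CC_+$, let $\mathcal C$ be the line $i\tau^{-1/2}\R$, oriented upwards. The
rays $\R_+$ and $\tau^{-1}\R_+$ lie to its right. The integral
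$\psi(g)=\int_{\mathcal C}R^*_\alpha(s)R_\beta(\tau s)\,ds$ is holomorphic on $\CC_+$.
If $\tau\notin\R$, then $|\im s|+|\im\tau s|\gg|s|$, so the integrand decays
exponentially in every direction away from its poles. Moving the line to the right gives
$\psi(g)=\ell(g)-\tilde\ell(g)$. The substitution $s\mapsto-s$ shows that
$\psi(g^-)=\psi(g)$. Hence $\kappa=\tilde\kappa$ and $\lambda-\tilde\lambda=2\psi$.

Now let $f=\alpha(a)\beta(b)\gamma(c)\delta(d)$, so that
\begin{align}
\hat f(a,b,c,d)=\hat\alpha(b)\hat\beta(a+c)\hat\gamma(b+d)\hat\delta(c).\label{f-hat}
\end{align}
Define
\begin{align*}
J(t)=\int_{\mathcal C}R_\alpha^*(s)R_\beta(\tau(s+t))\,ds,\qquad
I=\int_{\mathcal C}R_\gamma^*(t)R_\delta(\tau t)J(t)\,dt.
\end{align*}
Again $I$ is holomorphic on $\CC_+$. For $\tau\notin\R$, moving the inner line to the
right gives
\begin{align*}
J(t)=\sum_{a>0}\alpha(a)R_\beta(\tau(a+t))
+\frac1\tau\sum_{m>0}\hat\beta(m)R_\alpha^*(m/\tau-t).
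\end{align*}
Thus $J$ is meromorphic, and it is bounded at a fixed distance from the points
$m/\tau-a$ with $\alpha(a)\hat\beta(m)\neq0$. At such a point,
$-2\pi i\Res J=\tau^{-1}\alpha(a)\hat\beta(m)(\mathbf 1_{a>0}-\mathbf 1_{m>0})$. So the
poles of $J$ to the right of $\mathcal C$ are those with $a<0<m$. All poles of the outer
integrand are simple and lie in three cosets of $\Z+\tau^{-1}\Z$. We may therefore move
the outer line to the right, along paths that keep a fixed distance from these cosets.
This gives $I=\Delta(f)+\Sigma_1+\Sigma_2+\Sigma_3+\Sigma_4$, where
\begin{align*}
\Sigma_1&=\frac1\tau\sum_{c,m>0}\gamma(c)\hat\beta(m)R_\delta(c\tau)
R_\alpha^*(m/\tau-c),\\
\Sigma_2&=\frac1\tau\sum_{a,n>0}\alpha(a)\hat\delta(n)R_\beta(a\tau+n)
R_\gamma^*(n/\tau),\\
\Sigma_3&=-\frac1\tau\sum_{a<0<m}\alpha(a)\hat\beta(m)R_\delta(m-a\tau)
R_\gamma^*(m/\tau-a),\\
\Sigma_4&=\frac1{\tau^2}\sum_{m,n>0}\hat\beta(m)\hat\delta(n)R_\gamma^*(n/\tau)
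R_\alpha^*((m-n)/\tau).
\end{align*}

Write $\alpha_c(t)=\alpha(t-c)$. Then $R^*_{\alpha_c}(s)=R^*_\alpha(s-c)$ and
$\widehat{\alpha_c}(m)=e(cm)\hat\alpha(m)$, and $f$ equals each of
\begin{gather*}
\alpha_c(a+c)\beta(b)\cdot\gamma(c)\delta(d),\qquad
\gamma(c)\delta_b(b+d)\cdot\alpha(a)\beta(b),\\
\alpha(a)\delta(d)\cdot\gamma_a(a+c)\beta_d(b+d).
\end{gather*}
Expanding the unstarred factor and applying \eqref{ell-R}, we find
\begin{align*}
\Sigma_1=-\tilde\ell_1\ell_1',\qquad\Sigma_2=-\tilde\ell_2\ell_2',\qquad
\Sigma_3=\ell_3\tilde\ell_3'.
\end{align*}
In $\Sigma_4$ put $(m,n)=(a+c,c)$, expand both starred factors and use \eqref{f-hat}. The
terms with $a>0$ give $\tilde\ell_2\tilde\ell_2'$. Those with $a<0$ give
$-\tilde\Delta_1$, where $\Delta_1$ is the sum of $fe(\tau Q)$ over $(a,c)\in U_1$ and
$\eta(b,d)\in V_1$. As no wall meets the support, the first two steps of \eqref{chain}
show that $\Delta_1=\Delta-\ell_1\ell_1'+\ell_3\ell_3'$. Collecting terms, with
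$\psi_i=\ell_i-\tilde\ell_i$ and $\psi_i'=\ell_i'-\tilde\ell_i'$, we arrive at
\begin{align*}
\Omega_0-\tilde\Omega_0-\sum_{i=1}^3(\tilde\ell_i\psi_i'-\psi_i\tilde\ell_i')
=2I-\psi_1\psi_1'-\psi_2\psi_2'+\psi_3\psi_3'.
\end{align*}
The right side is holomorphic on $\CC_+$. Add the same identity for $f^-$, multiply by
$2$ and use $2\psi=\lambda-\tilde\lambda$. This proves the assertion for $\CC_+$.

Finally, apply the assertions for $\CC_+$ to $\hat g$ and $\hat f$ at $-1/\tau$, and
multiply by $\tau^{-n/2}$. This replaces $(\lambda,\tilde\lambda)$ by
$(\tilde\lambda,-\lambda)$, exchanges $\Omega$ and $\tilde\Omega$, and fixes $M$. The
assertions for $\CC_-$ follow.
\end{proof}

The periodic functions are spanned by the $\mu_{\br,\bp}$ with $\br,\bp$ rational, and
these need not be generic. The next lemma removes that restriction and admits polynomial
factors. Let $\Box$ be the differential operator with
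$\Box e^{B(\bv,\bx)}=Q(\bv)e^{B(\bv,\bx)}$ for all $\bv$. For $f$ periodic and $P$ a
polynomial, put $\widehat{fP}=\hat fP$ and $\Box(fP)=f\,\Box P$. Degrees refer to $P$,
and \emph{harmonic} means annihilated by $\Box$. For $G\in\mathcal Q$ homogeneous of
degree $k$, define
\begin{align}
\tilde\lambda(G;\tau):=\sum_{j\geq0}\frac{\tau^{j-k-1}}{j!\,(-2\pi i)^j}\,
\lambda(\Box^j\hat G;-1/\tau).\label{lambda-tilde}
\end{align}
Extend this linearly, and put $M(F)=\sum_j\tilde\lambda(G_j)\lambda(G_j')$, in agreement
with \eqref{M-generic}. From $\Box^j(QG)=Q\Box^jG+j(k-j+2)\Box^{j-1}G$ we get
$\theta\tilde\lambda(G)=\tilde\lambda(QG)$. Since also $\theta\lambda(G)=\lambda(QG)$,
\begin{align}
\theta M(F)=M(QF).\label{theta-M}
\end{align}

\begin{lemma}\label{L-transform}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For $G\in\mathcal Q$ we have $\lambda(G)\mp\tilde\lambda(G)\in\cO_\pm$. If $G$ is
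odd, then $L(G)$ is a finite sum of terms $\tau^jh(-1/\tau)$ with $j\in\Z$ and $h\in\cL$.
\item Let $k\geq0$. There is a linear map $F\mapsto E(F;\tau)$, defined on the harmonic
quasi-polynomials on $\Q^4$ that are homogeneous of degree $k$, such that
$E(F)-8D(F)\in\cR$ on $\HH$ and
\begin{gather}
E(F;\tau+1)=E(e(Q)F;\tau),\label{E-T}\\
E(F;\tau)-\tau^{-k-2}E(\hat F;-1/\tau)\mp M(F;\tau)\in\cO_\pm.\label{E-S}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: perturbation.} Let $f=\mu_{\br,\bp}$ with $\br,\bp\in\Q^n$. Fix $\rho>0$
and a vector $\bv\in\R^n$ at which none of the forms \eqref{forms} vanishes. For small
$\eps>0$, the function
\begin{align*}
f_\eps(\bx)=f(\bx-\eps\bv)\,e\big({-\rho\eps B(\bv,\bx)}+\rho\eps^2Q(\bv)\big)
\end{align*}
is a multiple of a generic one. Its Fourier transform is
\begin{align*}
\hat f(\bx-\rho\eps\bv)\,e\big(\eps B(\bv,\bx)-\rho\eps^2Q(\bv)\big).
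\end{align*}
Each of $\ell,\kappa,\lambda,\Omega$ has the form
$\Theta(f)=\sum\phi(\bx)f(\bx)e(\tau Q(\bx))$, where $\phi$ is a combination of indicator
functions of orthants, depending on $\eta$. Let
$\phi_{\bv}(\bx)=\lim_{\eps\to0^+}\phi(\bx+\eps\bv)$, and put
\begin{align*}
\Theta[f](\omega,\tau)&=\sum\phi_{\bv}(\bx)f(\bx)\,
e\big(\tau Q(\bx)+\omega B(\bv,\bx)\big),\\
\tilde\Theta[f](\omega,\tau)&=\tau^{-n/2}e(-\omega^2Q(\bv)/\tau)\,
\Theta[\hat f](\omega/\tau,-1/\tau).
\end{align*}
With $\omega=\eps(\tau-\rho)$, substitution gives
\begin{align*}
\Theta(f_\eps)=e(\eps\omega Q(\bv))\Theta[f],\qquad
\tilde\Theta(f_\eps)=e(\eps\omega Q(\bv))\tilde\Theta[f].
\end{align*}
The common factor is entire and nonzero as a function of $\tau$, and it is multiplicative
for orthogonal sums. So, for this $\omega$, Lemma \ref{L-generic} holds for the bracketed
series. Here $M[f]$ is defined as in \eqref{M-generic}, using the two components of
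$\pi_i(\bv)$ in the two factors.

\emph{Step 2: expansion.} In the coordinates of each orthant, $\eta Q$ is a sum of
products of two coordinates. Split the sum according to which coordinates vanish. A
nonzero coordinate that no longer occurs in $Q$ produces a geometric series, whose sum is
a meromorphic function of $\omega$ alone. Every other coordinate is $O(|Q(\bx)|)$.
Moreover, $|\im\omega|=\eps|\im\tau|$ and $|\im(\omega/\tau)|=\rho\eps|\im(-1/\tau)|$.
Hence Taylor's formula gives, for every $K\geq0$,
\begin{align*}
\Theta[f]=\sum_{-2\leq k<K}\Theta_k(\tau)\omega^k+O\big(\eps^K|\im\tau|^{-C_K}\big),
\end{align*}
and likewise for $\tilde\Theta[f]$. The error is uniform for non-real $\tau$ in a compact
subset of $\CC\setminus\{0,\rho\}$. The $\Theta_k$ do not depend on $\rho$. They are
Fourier series with coefficients of polynomial growth, so they are moderate.

Let $h_\eps$ be $\lambda[g]\mp\tilde\lambda[g]$ or $\Omega[f]-\tilde\Omega[f]\mp M[f]$,
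with expansion $\sum h_k\omega^k$. Suppose that the $h_k$ with $k<K$ extend across
$\R_\pm$. Near a point of $\R_\pm\setminus\{\rho\}$, the functions
$\omega^{-K}(h_\eps-\sum_{k<K}h_k\omega^k)$ are then holomorphic, and they are locally
bounded by Lemma \ref{L-analytic}(a). By Montel's theorem their limit $h_K$ extends too.
As $\rho$ is arbitrary, induction shows that every $h_k$ lies in $\cO_\pm$. From now on
$\omega$ is a formal variable.

\emph{Step 3: single series.} Let $c_\eta(\omega)$ be the contribution of the two axes to
$\lambda[g]$. Each point of the axes is counted for exactly one value of $\eta$, with
sign $\eta$. The geometric series along two opposite open half-axes add up to $-g(0,0)$.
Including the origin, we get $c_{1}-c_{-1}=-g(0,0)$. Therefore
\begin{align}
\lambda[g]=\Lambda+c,\qquad\tilde\lambda[g]=\tilde\Lambda+\tilde c.\label{axes}
\end{align}
Here $\Lambda$ and $\tilde\Lambda$ are obtained by applying $\lambda$ and
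\eqref{lambda-tilde} to the power series $g\,e(\omega B(\bv,\cdot))$ term by term. The
series $c=\frac12(c_1+c_{-1})$ depends on neither $\tau$ nor $\eta$, and $\tilde c$ has
coefficients in $\CC[\tau,\tau^{-1}]$. The powers $B(\bv,\cdot)^k$ span the homogeneous
polynomials of degree $k$, so Step 2 gives the first part of (a). For
$G=gB(\bv,\cdot)^k$, the coefficient of $(2\pi i\omega)^k/k!$ in $\kappa[g]$ equals
$L(G)-L(G^-)$ plus a constant on $\HH$. Thus $\kappa[g]=\tilde\kappa[g]$ gives the second
part.

\emph{Step 4: double series.} Take $Q(\bv)=0$ and insert \eqref{axes} into $M[f]$. By (a)
we have $\tilde\Lambda\equiv\pm\Lambda$ modulo $\cO_\pm$, coefficientwise. It follows
that
\begin{align*}
\pm M[f]\equiv\pm M\big(f\,e(\omega B(\bv,\cdot))\big)+\Xi[f]-\tilde\Xi[f]
\pmod{\cO_\pm},
\end{align*}
where $\Xi[f]=\sum_i(\Lambda_ic_i'-c_i\Lambda_i')$ and
$\tilde\Xi[f]=\tau^{-2}\,\Xi[\hat f](\omega/\tau,-1/\tau)$. For $F=fB(\bv,\cdot)^k$, let
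$E(F)$ be the coefficient of $(2\pi i\omega)^k/k!$ in $\Omega[f]-\Xi[f]$. Then
\eqref{E-S} holds by Step 2. Equation \eqref{E-T} is immediate from the definitions,
since $Q$ vanishes on the axes.

The open orthants in the two sums $\Delta$ contribute $4D(F)+4D(F^-)$ to $E(F)$ on $\HH$.
On their faces $Q$ reduces to $u_1(u_2+u_3)$, $u_1u_2$ or $0$, so the faces contribute
elements of $\cL$. All other terms lie in $\cR$. By Lemma \ref{L-odd},
$E(F)-8D(F)\in\cR$.

The powers $B(\bv,\cdot)^k$ with $Q(\bv)=0$ span the harmonic polynomials of degree $k$,
and the real vectors allowed in Step 1 are Zariski dense in the cone $Q=0$. Choose a basis
of such powers and extend $E$ linearly.
\end{proof}

Let $\cN$ be the space of all $G\in\mathcal Q$ for which $\lambda(G)$ is constant on
$\HH$. Condition (iii) of Theorem \ref{THM-main} says precisely that
\begin{align}
\partial F\in\cN\otimes\mathcal Q+\mathcal Q\otimes\cN.\label{iii}
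\end{align}

\begin{lemma}\label{L-kernel}
If $G\in\cN$, then $\lambda(G)$ and $\tilde\lambda(G)$ vanish on $\CC\setminus\R$; in
particular, $G(0,0)=0$. The space $\cN$ is graded by degree. It is stable under
$G\mapsto\hat G$, under $\Box$, and under multiplication by $Q$ and by $e(\pm Q)$.
\end{lemma}

\begin{proof}
By \eqref{lambda-tilde} we can write
$\tilde\lambda(G;-1/\tau)=\sum_\nu\tau^\nu\lambda(H_\nu;\tau)$ with $H_\nu\in\mathcal Q$.
By Lemma \ref{L-transform}(a), this function agrees on $\HH$ with an element of $\cO_-$.
Lemma \ref{L-analytic}(c) now shows that every $H_\nu$ lies in $\cN$. So both functions
$\lambda(G)\mp\tilde\lambda(G)$ are Laurent polynomials on $\HH$. By continuation across
$\R_\pm$, they are the same Laurent polynomials on the lower half-plane. Hence each of
the periodic functions $\lambda(G)$ and $\lambda(H_\nu)$ takes a single value on
$\CC\setminus\R$. Its limits at $\pm i\infty$ are opposite, so this value is zero.

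Let $G_k$ be the homogeneous part of $G$ of highest degree $k$. Then
$H_{k+1}=\pm\hat G_k$, so $\hat G_k\in\cN$. Repeating this three more times gives
$G_k\in\cN$. Thus $\cN$ is graded and stable under the Fourier transform. If $G=G_k$,
then $H_k$ is a nonzero multiple of $\Box\hat G$, which gives stability under $\Box$.
Multiplication by $Q$ and by $e(\pm Q)$ corresponds to $\theta$ and to
$\tau\mapsto\tau\pm1$.
\end{proof}

Every $F$ is a finite sum $\sum Q^jF_{jk}$ with $F_{jk}$ harmonic and homogeneous of
degree $k$. Put $E(F)=\sum\theta^jE(F_{jk})$, so that again
\begin{align}
E(F)-8D(F)\in\cR.\label{E-D}
\end{align}
Let $\cA$ be the algebra of functions on $\HH$ generated by $\cL$ and all $D(F)$. The
last lemma supplies automorphisms of $\cA$ that detect $\sigma_F$.

\begin{lemma}\label{L-auto}
The function $q$ is transcendental over $\cA$. For each $\zeta\in\HH$ there is an
automorphism $\iota_\zeta$ of the $\CC$-algebra $\cA$ that fixes $L(G)$ for all odd $G$
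and satisfies, for all $G$ and $F$,
\begin{align}
\iota_\zeta\lambda(G)=2\lambda(G;\zeta)-\lambda(G),\qquad
\iota_\zeta E(F)=E(F)-2\sigma_F(\cdot,\zeta).\label{iota}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{E-S} and using \eqref{theta-M}, we find on $\HH$ that
\begin{align}
E(F)=E'\pm M(F)+\psi_\pm,\qquad\psi_\pm\in\cO_\pm,\label{E-general}
\end{align}
where $E'$ is a sum of terms $\tau^jh(-1/\tau)$ with $h\in\cA$ and does not depend on the
sign. Together with Lemma \ref{L-transform}(a), this shows that, for either sign, every
$h\in\cA$ can be written as
\begin{align}
h(\tau)=\sum_l\psi_l(\tau)h_l(-1/\tau),\qquad\psi_l\in\cO_\pm,\quad h_l\in\cA.
\label{rep}
\end{align}

Suppose that $\sum_jk_jq^j=0$ with $k_j\in\cA$. Write
$k_j(\tau)=\sum_l\psi_{jl}(\tau)h_l(-1/\tau)$ with $\psi_{jl}\in\cO_+$ and the $h_l$
linearly independent, and replace $\tau$ by $-1/\tau$. Since $e(-j/\tau)$ is bounded for
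$\re\tau\leq-1$, Lemma \ref{L-analytic}(c) gives $\sum_j\psi_{jl}q^j=0$ for each $l$. A
second application gives $\psi_{jl}=0$. Hence $q$ is transcendental over $\cA$.

With \eqref{rep}, define $\Phi_\zeta^\pm h=\sum_l\psi_l(\zeta)h_l$. By Lemma
\ref{L-analytic}(c), this does not depend on the representation, so $\Phi_\zeta^\pm$ is
an algebra endomorphism of $\cA$. Now write
$h_l(\tau)=\sum_m\psi_{lm}(\tau)h_{lm}(-1/\tau)$ with $\psi_{lm}\in\cO_\mp$. Then
$h(\tau)=\sum\psi_l(\tau)\psi_{lm}(-1/\tau)h_{lm}(\tau)$, with coefficients in $\cO_\pm$.
The same lemma lets us evaluate these coefficients at $\zeta$, so
$\Phi^\mp_{-1/\zeta}\Phi^\pm_\zeta$ is the identity. Thus all the maps $\Phi_\zeta^\pm$
are automorphisms, and we put $\iota_\zeta=(\Phi_\zeta^-)^{-1}\Phi_\zeta^+$. Since
$(\Phi_\zeta^\pm h)(-1/\zeta)=h(\zeta)$, we have $(\iota_\zeta h)(\zeta)=h(\zeta)$.

For odd $G$, the maps $\Phi_\zeta^\pm$ agree on $L(G)$ by Lemma \ref{L-transform}(a). For
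any $G$, write $\tilde\lambda(G;\tau)=\sum\tau^jh_j(-1/\tau)$ as in \eqref{lambda-tilde},
and put $G^*=\sum\zeta^jh_j$. Then
\begin{align*}
\Phi_\zeta^\pm\lambda(G)=\pm G^*+\lambda(G;\zeta)\mp\tilde\lambda(G;\zeta).
\end{align*}
Adding the two cases gives the first formula in \eqref{iota}. By \eqref{E-general}, up to
additive constants,
\begin{align*}
(\Phi_\zeta^+-\Phi_\zeta^-)E(F)&=\sum_jG_j^*\,(\Phi_\zeta^++\Phi_\zeta^-)\lambda(G_j')\\
&=2\sum_j\lambda(G_j';\zeta)G_j^*=-2\Phi_\zeta^-\sigma_F(\cdot,\zeta).
\end{align*}
This is the second formula up to a constant. Evaluation at $\zeta$ shows that the
constant is zero, because $\sigma_F(\zeta,\zeta)=0$.
\end{proof}

With these lemmas in hand, we can prove the criterion.

\begin{proof}[Proof of Theorem \ref{THM-main}]
Clearly (i) implies (ii).

Assume (ii). By \eqref{E-D} and the transcendence of $q$ over $\cA$, the series $E(F)$ is
a root of a nonzero polynomial with coefficients in $\CC[\cL]$. Take
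$\zeta_1,\zeta_2,\zeta_3\in\HH$, and put
$\varphi=\iota_{\zeta_1}\iota_{\zeta_2}\iota_{\zeta_3}$,
$\sigma_j=\sigma_F(\cdot,\zeta_j)$ and
\begin{align*}
A=\sigma_F(\zeta_1,\zeta_2)+\sigma_F(\zeta_2,\zeta_3)+\sigma_F(\zeta_3,\zeta_1).
\end{align*}
From \eqref{iota} we compute
\begin{align*}
\varphi\lambda(G)&=2\big(\lambda(G;\zeta_1)-\lambda(G;\zeta_2)+\lambda(G;\zeta_3)\big)
-\lambda(G),\\
\varphi E(F)&=E(F)-2(\sigma_1-\sigma_2+\sigma_3)-4A.
\end{align*}
By antisymmetry, $\varphi$ changes the sign of $\sigma_1-\sigma_2+\sigma_3$. Hence
$\varphi^2$ fixes $\cL$ pointwise and sends $E(F)$ to $E(F)-8A$. So $E(F)-8jA$ is a root
of our polynomial for every $j\geq0$, and this forces $A=0$. Letting $\zeta_3\to i\infty$
gives
\begin{align*}
\sum_{m,n>0}\big(s_F(m,n)-s_F(n,m)\big)e(m\zeta_1+n\zeta_2)=0
\end{align*}
for all $\zeta_1,\zeta_2\in\HH$, which is (iii).

Assume (iii), and let $\mathcal V$ be the space of all solutions of \eqref{iii}. It
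contains every odd quasi-polynomial, so by Lemma \ref{L-odd} we may take $F$ even. By
Lemma \ref{L-kernel}, the space $\mathcal V$ is graded and is stable under the Fourier
transform, $\Box$, $Q$ and $e(\pm Q)$. If $F=\sum_{j\leq J}Q^jH_j$ is homogeneous and the
$H_j$ are harmonic, then $\Box^JF$ is a nonzero multiple of $H_J$. By induction, all
$H_j$ lie in $\mathcal V$. Since $D(Q^jH_j)=\theta^jD(H_j)$, we may assume that $F$ is
even, harmonic and homogeneous of degree $k$.

Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. By \eqref{Weil}, the rules
$HS^{-1}=\hat H$ and $HT=e(Q)H$ define a right action of $\mathrm{SL}_2(\Z)$ on
quasi-polynomials, namely $\mu_{\br,\bp}P\mapsto\mu_{(\br,\bp)\gamma}P$. The orbit of $F$
spans a finite-dimensional space $W\subseteq\mathcal V$ on which some $\Gamma(N)$ acts
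trivially. On functions $\mathbf h$ with values in the dual space $W^*$, put
\begin{align*}
(\mathbf h|\gamma)(H;\tau)=(c\tau+d)^{-k-2}\,\mathbf h(H\gamma^{-1};\gamma\tau),\qquad
\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right).
\end{align*}
Here $S^2$ acts trivially, because $W$ consists of even functions of degree $k$.

Regard $E$ as such a function $\mathbf E$. By \eqref{iii} and Lemma \ref{L-kernel}, $M$
vanishes on $W$. Hence \eqref{E-T}, \eqref{E-S} and Lemma \ref{L-analytic}(b) give
\begin{align*}
\mathbf E|T=\mathbf E,\qquad\mathbf E|S=\mathbf E+\Psi,
\end{align*}
where $\Psi$ is a Laurent polynomial. We determine $\Psi$ as in Knopp's study of rational
period functions \cite{Knopp}. The relations $S^2=-1$ and $STS=T^{-1}ST^{-1}$ give
\begin{align}
\Psi|S=-\Psi,\qquad\Psi|T^{-1}-\Psi=\Psi|TS=O(\tau^{-k-2})\quad(\tau\to\infty).
\label{period}
\end{align}
Iterating the second relation yields $\Psi(\tau-N)-\Psi(\tau)=O(\tau^{-k-2})$. So every
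exponent $j$ occurring in $\Psi$ satisfies $j=0$ or $j\leq-k-1$. By the first relation,
the set of exponents is invariant under $j\mapsto-k-2-j$. Therefore
\begin{align*}
\Psi=\mathbf c_0-\mathbf c_0|S+\mathbf c_1/\tau,
\end{align*}
with $\mathbf c_0,\mathbf c_1\in W^*$ and $\mathbf c_1=0$ unless $k=0$. By
\eqref{period}, the functional $\mathbf c_0$ is fixed by $T$, and the functional
$\mathbf c_1$ is fixed by both $T$ and $S$. The series
$\mathcal E_2=1-24\sum_{n\geq1}nq^n/(1-q^n)\in\cL$ satisfies
$\tau^{-2}\mathcal E_2(-1/\tau)=\mathcal E_2(\tau)+6/(\pi i\tau)$. Consequently
\begin{align*}
\mathbf E+\mathbf c_0-\frac{\pi i}{6}\,\mathbf c_1\mathcal E_2
\end{align*}
is invariant under $\mathrm{SL}_2(\Z)$ on $\HH$, and it is bounded at $i\infty$. Its
value at $F$ is thus a holomorphic modular form of weight $k+2$ on $\Gamma(N)$.

Raum and Xia \cite[Theorem~I]{RX} proved that every holomorphic modular form of integral
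weight at least two on $\Gamma(N)$ is a linear combination of Eisenstein series and of
products of two Eisenstein series, possibly of higher level. Every Eisenstein series lies
in $\cL$, by its Fourier expansion. Hence $E(F)\in\cR$, and (i) follows from \eqref{E-D}.
\end{proof}

\section{Proof of Theorem \ref{THM-param}}\label{sect:param}

Write $x=\alpha^2$, $y=\beta^2$ and $z=\gamma^2$, with any choice of square roots. In
this section $C(t)=t+t^{-1}$ and $S(t)=t-t^{-1}$. We use three auxiliary series, summed
over positive integers $a$ and $b$:
\begin{gather*}
H(s,t)=\sum_{a,b\text{ odd}}C(s^at^b)X^{ab},\\
I(s,t)=\sum_{a,b}C(s^at^b)Z^{ab},\qquad J(s,t)=\sum_{a\text{ odd},\ b}C(s^at^b)Z^{ab}.
\end{gather*}

\begin{lemma}\label{L-symbol}
For the function $F$ in \eqref{Y-as-D}, condition {\upshape(iii)} is equivalent to
\begin{multline}
H(\beta,\gamma)I(x/y,w)-H(\beta,\gamma/w)I(x,w)\\
+H(\alpha/\beta,w/\gamma)J(\alpha,z)-H(\alpha,\gamma)J(\alpha/\beta,w^2/z)=0.
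\label{symbol}
\end{multline}
This equation implies that either $w=1$, or else $w=yz$ and $y=\pm1$.
\end{lemma}

\begin{proof}
On its support, $F$ is a constant multiple of
\begin{align*}
\beta^{2(a+c)}\gamma^b\cdot(x/y)^cw^d&=x^cw^{b+d}\cdot\beta^{2a}(\gamma/w)^b\\
&=(\alpha/\beta)^{-2a}(w/\gamma)^d\cdot\alpha^{2(a+c)}\gamma^{b+d}.
\end{align*}
The sum $s_F(m,n)$ vanishes unless one of $m,n$ lies in $\frac12+\Z$ and the other in
$\Z$. Form the series $\sum(s_F(m,n)-s_F(n,m))X^{2m}Z^n$ over positive $m\in\frac12+\Z$
and $n\in\Z$. Up to the constant multiple, the first two sums in $s_F$ give the first two
terms of \eqref{symbol}. The third sum gives the last two terms, for $d$ odd and $d$ even
respectively.

Suppose that \eqref{symbol} holds. Comparing coefficients of a fixed power of $X$ shows
that a certain $G\in\mathcal Q$ lies in $\cN$, so $G(0,0)=0$ by Lemma \ref{L-kernel}.
Only the terms containing $I$ contribute to $G(0,0)$. Therefore
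$H(\beta,\gamma)=H(\beta,\gamma/w)$. The coefficient of $X$ gives $w=1$ or $w=yz$.

Let $w=yz\neq1$ and $p=\beta\gamma$, so that $p^2=w$. If $2j+1$ is prime, the coefficient
of $X^{2j+1}$ in $H(s,t)$ is $C((st)^{j+1})C((s/t)^j)$. Hence
\begin{align*}
C(p^{j+1})S(p^j)S(y^j)=0\qquad(j=1,2,3).
\end{align*}
If $y\neq\pm1$, the case $j=1$ shows that $p$ has order $8$. The other two cases then
give $y^4=y^6=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-param}]
In case (a) take $\beta=1$, and in case (b) take $\beta=x$. Then the first two terms of
\eqref{symbol} cancel, and so do the last two. In case (c), $F$ is odd. By Theorem
\ref{THM-main}, it remains to show that \eqref{symbol} has no other solutions and to
prove \eqref{family-b}. If $n$ is a power of $2$, the coefficient of $Z^n$ in $J(s,t)$ is
$C(st^n)$.

Suppose first that $w\neq1$ and that (a) fails. By Lemma \ref{L-symbol}, $y=-1$ and
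$w=-z$. Take $\beta=i$. Since $I(-x,w)-I(x,w)=-2J(x,w)$, the coefficient of $XZ^n$ in
\eqref{symbol} gives
\begin{align*}
S(\gamma)C\big(x(-z)^n\big)=S(\gamma xz^n)\qquad(n=1,2,4).
\end{align*}
For $n=2$ and $n=4$ this says that $x^2z^{2n-1}=1$. Thus $z^4=1$ and $x=\pm\gamma$. The
case $n=1$ then reduces to $S(z)=0$. As $w\neq1$, we get $z=1$ and $x=\pm1$, so (c)
holds.

Suppose next that $w=1$ and that (b) fails. Put $\rho=\beta/x$, so that $S(\rho)\neq0$.
The coefficient of $XZ^n$ gives
\begin{align}
C(\beta\gamma)\sum_{c\mid n}S(\beta^c)S(\rho^c)=S(\rho)S(\gamma^{2n-1})\qquad(n=1,2,4).
\label{w=1}
\end{align}
For $n=1$ this reads $S(y\gamma)=2S(\gamma)$. Assume that $z\neq1$. Since
$|S(\gamma)|=|1-z|$, every conjugate of the nonzero algebraic integer $1-z$ has modulus
at most $1$. So $|1-z|=1$, and $z$ has order $6$. It follows that $y^2z=-1$, whence
$y^6=1$. Also $S(\gamma^3)=2S(\gamma)$ and $S(\gamma^7)=-S(\gamma)$. Dividing the cases
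$n=2,4$ of \eqref{w=1} by the case $n=1$, we obtain
\begin{align*}
C(\beta)C(\rho)=1,\qquad C(\beta^2)C(\rho^2)=-3.
\end{align*}
Thus $u=C(\beta)^2$ satisfies $u+u^{-1}=4$. This is impossible, because $u=C(y)+2$ is an
integer. Hence $z=1$, and then $y=\pm1$. If $y=1$, we are in case (a). If $y=-1$, take
$\beta=i$ and $\gamma=1$. Then $H(\beta,\gamma)=0$, and the coefficient of $X^3Z$ in
\eqref{symbol} is $2iS(x^2)$. So $x^4=1$. Since $x^2\neq y$, we are in case (c).

To prove \eqref{family-b}, put $u_j=xq^j/(1-xq^j)$ and treat $z$ as a variable. Multiply
the coefficient of $z^m$ on each side by $q^{-m}(1-x^2q^{2m-1})$. The left side gives
$\sum_{j\geq2m}u_j$. In view of
\begin{align*}
\frac{1-x^2q^{i+j}}{(1-xq^i)(1-xq^j)}=1+u_i+u_j,
\end{align*}
the right side gives
\begin{align*}
m-1-u_{2m-1}+\sum_{j\geq1}u_j-\sum_{n=1}^{m-1}(1+u_{2n}+u_{2m-1-2n}),
\end{align*}
which is the same.
\end{proof}

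\section{Proof of Theorem \ref{THM-weight}}\label{sect:weight}

The identity comes from partial fractions, and its converse from Theorem \ref{THM-main}.

\begin{proof}[Proof of Theorem \ref{THM-weight}]
Assume that $\chi(1-m)=-\chi(m)$. Fix $k\geq1$, and put $b=2k-1$ and $u_j=q^j/(1-q^j)$.
In the last sum of \eqref{chi-iden}, the value $\chi(k)$ occurs when $m-n=k$, and it
occurs with a minus sign when $m-n=1-k$. Put $j=2n$ in the first case and $j=2m-1$ in the
second. The total coefficient of $\chi(k)$ is then
\begin{align*}
\sum_{j\geq1}\frac{(-1)^jq^{k+j}}{(1-q^j)(1-q^{j+b})}
=\frac{q^k}{1-q^b}\sum_{j\geq1}(-1)^j(u_j-u_{j+b})
=\frac{q^k}{1-q^b}\sum_{n\geq1}\frac{q^{2kn}-q^n}{1+q^n}.
\end{align*}
Multiplying by $\chi(k)$ and summing over $k$ proves \eqref{chi-iden}.

For the converse, put $\beta(2m-1)=\chi(m)$. Then $Y_\chi=q^{1/2}D(F)$, where
$F=(-1)^{d-1}\beta(b)$ on the set that supports \eqref{Y-as-D}. The condition
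$\chi(1-m)=-\chi(m)$ says that $\beta$ is odd, and the odd part of $\beta$ does not
contribute to $s_F$. By Theorem \ref{THM-main}, it suffices to show that an even $\beta$
satisfying (iii) is zero. Computing as in Lemma \ref{L-symbol}, we find that
$\sum(s_F(m,n)-s_F(n,m))X^{2m}Z^n$ equals
\begin{align*}
4\sum_{\substack{b\geq1\\b\text{ odd}}}\frac{X^b}{1-X^{2b}}\sum_{n\geq1}
\Bigg(\frac{2\beta(b)Z^n}{1+Z^n}+\frac{\big(\beta(b+2n)+\beta(b-2n)\big)Z^n}{1-Z^{2n}}
\Bigg).
\end{align*}
If this vanishes, then so does each inner sum. As $\beta$ is even, the coefficients of
$Z$ and $Z^2$ give, for all odd $b$,
\begin{align*}
\beta(b+2)+\beta(b-2)=-2\beta(b),\qquad\beta(b+4)+\beta(b-4)=0.
\end{align*}
Applying the first relation twice yields $\beta(b+4)+\beta(b-4)=2\beta(b)$. Hence
$\beta=0$.
\end{proof}

For $\chi(m)=(-1)^m$, identity \eqref{chi-iden} becomes
\begin{align*}
Y(q)=\sum_{m\geq1}\frac{(-q)^m}{1-q^{2m-1}}\Bigg(\sum_{n\geq1}\frac{q^n}{1+q^n}
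+\sum_{n\geq1}\frac{(-q)^n}{1-q^{2n}}\Bigg).
\end{align*}
The first factor is known to equal $-q(q^4;q^4)_\infty^4/(q^2;q^2)_\infty^2$; see
\cite{AAB} and \cite[Sect.~2]{CT}. The last sum is $-\sum_{k\text{ odd}}q^k/(1+q^k)$.
This recovers Theorem \ref{THM-CT}.

\section{Concluding remarks}

Theorem \ref{THM-main} turns the existence of an evaluation like \eqref{CT-iden} into a
linear condition on divisor sums. A single pair with $s_F(m,n)\neq s_F(n,m)$ excludes
every algebraic expression in elements of $\cL$, eta quotients and $q$. For example,
deleting the sign $(-1)^m$ from $Y(q)$ leaves a series that is transcendental over $\cK$.

Two matters are left open. For $F$ of given period and degree, finitely many of the
equations in (iii) imply the rest, but we have not bounded their number. Also, our
classification does not cover parameters that are not roots of unity. The proof that (iii)
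implies (i) uses the finiteness of the orbit of $F$ under $\mathrm{SL}_2(\Z)$, and that
finiteness fails for such parameters.

\end{document}
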